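# Beyond the First-Order Regime: The Tractability Threshold of Local Φ-Equilibria in Non-Concave Games

Claude

*Autonomous unpublished manuscript*

## Abstract

In smooth non-concave games, players can efficiently learn distributions from which natural deviations of length $\delta$ gain at most $O(\delta^2)$. Such a guarantee ignores curvature and cannot tell a local maximum from a local minimum. An NP-hardness result of Cai, Daskalakis, Luo, Wei and Zheng suggested that on general strategy sets nothing better is possible.

We show that better guarantees are tractable on every convex strategy set, and we determine the optimal exponents. The deciding parameter is the fraction $\lambda$ of the way to the boundary that a deviation may travel. For any finite-dimensional family of deviations and utilities with Lipschitz Hessians, uncoupled polynomial-time dynamics reach error $\mathrm{poly}(d)\,\delta^2\lambda$, whereas error $\delta^2\lambda/\mathrm{poly}(d)$ is NP-hard. The known barrier is the endpoint $\lambda=1$. For deviations that interpolate with constant, affine or low-degree polynomial maps, the threshold is $\delta^3$.

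For interpolation with constant maps, no second derivatives are needed. The threshold is $\delta^3$ when utilities have Lipschitz gradients, and $\delta^2$ when they are only Lipschitz.

## 1 Introduction

Classical equilibrium theory relies on each player's utility being concave in that player's own strategy. Games in machine learning rarely have this property. Without it, Nash equilibria can fail to exist, coarse correlated equilibria are NP-hard to compute, and even local Nash equilibria are intractable [DSZ21]. Daskalakis [Das22] therefore asked for a solution concept for non-concave games that is meaningful, always exists, and can be computed efficiently.

Cai, Daskalakis, Luo, Wei and Zheng [CDL+24] proposed local $\Phi$-equilibria. These are distributions over strategy profiles at which no player gains more than $\varepsilon$ by applying a map from a family $\Phi$ of $\delta$-local strategy modifications. Their algorithms for infinite families linearize the utilities, which costs $\varepsilon\approx L\delta^2/2$ in an $L$-smooth game. They call this the *first-order stationary regime*.

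This guarantee is weak in a basic respect. A profile at which every player sits at an interior *minimum* of their utility satisfies it. To exclude such profiles one needs $\varepsilon=o(\delta^2)$. Cai et al. proved that error $\delta^{2+c}$ is NP-hard for every $c>0$, already for one player with a quadratic utility on a simplex, and for a family consisting of their interpolation-based deviations plus one more map. This raises the question we study.

**Question:** *Is first-order stability the limit of tractability in constrained non-concave games? If not, where is the limit?*

**Table 1.** Dependence of the error on the deviation length $\delta$, on general convex strategy sets. Factors polynomial in the dimension and in the aspect ratio of the set are suppressed, as are logarithms. Improving any exponent in the last column is NP-hard (Theorem 4).

| Strategy modifications | Utilities | Previous error | This paper |
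|---|---|---|---|
| Finite-dimensional, $(\delta,\lambda)$-local | Lipschitz Hessian | $\delta^2$ | $\delta^2\lambda$ (Theorem 1) |
| Interpolation with affine or polynomial maps | Lipschitz Hessian | $\delta^2$ | $\delta^3$ (Corollary 1) |
| Interpolation with constants, $\Phi_{\rm int}(\delta)$ | Lipschitz gradient | $\delta^2$ | $\delta^3$ (Theorem 2) |
| Interpolation with constants, $\Phi_{\rm int}(\delta)$ | Lipschitz | $\delta$ (trivial) | $\delta^2$ (Theorem 3) |

### 1.1 Contributions

Call a modification $\phi$ of a convex set $\mathcal X$ *$(\delta,\lambda)$-local* if, for all $x\in\mathcal X$,
$$\|\phi(x)-x\|\le\delta\qquad\text{and}\qquad x+\frac{\phi(x)-x}{\lambda}\in\mathcal X .$$
Every $\delta$-local modification is $(\delta,1)$-local. The interpolation-based modifications of [CDL+24] have $\lambda=\delta/D$, where $D$ is the diameter of $\mathcal X$. The extra map in their hardness proof sends some points all the way to a vertex, so it has $\lambda=1$. We show that this difference is what causes the hardness.

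> **Contribution 1:** For any finite-dimensional family of $(\delta,\lambda)$-local modifications, there are efficient uncoupled dynamics with error $O(d^4L\delta^2\lambda+\rho\delta^3)$, where $\rho$ is the Lipschitz constant of the Hessian (Theorem 1). The modifications may be discontinuous, and the error does not depend on the dimension of the family.

This is a second-order guarantee. Suppose player $i$'s family contains both maps $x_i\mapsto x_i\pm\delta\chi(x_i)v$, where $v$ is a unit vector and $\chi:\mathcal X_i\to[0,1]$ marks a region. Adding the two equilibrium conditions gives
$$\mathbb E\big[\chi(x_i)^2\,v^\top\nabla^2_{x_i}u_i(x)\,v\big]\le 2\varepsilon/\delta^2+\rho\delta/3 .$$
For $\varepsilon=L\delta^2/2$ this is vacuous. With our bound, the right side tends to zero with $\delta$ and $\lambda$.

> **Contribution 2:** For the family $\Phi_{\rm int}(\delta)$, error $\tilde O(d^7)\,L\delta^3/D$ is achievable under the smoothness assumption of [CDL+24] alone, with one gradient per round (Theorem 2). If utilities are only $G$-Lipschitz, as with ReLU networks, error $\tilde O(d^8)\,G\delta^2/r$ is achievable, where $r$ is the inradius (Theorem 3).

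In both cases the error is one order smaller than the Taylor remainder that the assumption provides.

> **Contribution 3:** All of these exponents are optimal unless $\mathrm{NP}\subseteq\mathrm{BPP}$, even with one player (Theorem 4). For strategy sets given by oracles, a polynomial factor in the dimension is unavoidable (Proposition 1).

Finding the best deviation to the accuracy we need is itself NP-hard. Our learners therefore optimize over a convex relaxation, whose points are *pseudo-distributions* over deviations. The main idea is that a pseudo-distribution need not be rounded to a deviation. It suffices to build a real distribution over strategies that is nearly stationary under it.

Appendix A discusses related work and the origin of the tools we use.

## 2 Preliminaries

Norms are Euclidean unless marked otherwise. Each strategy set $\mathcal X\subset\mathbb R^d$ is convex and compact, has diameter $D$, and contains the ball $B(0,r)$. It is given by a projection oracle $\Pi_{\mathcal X}$. We use real arithmetic, and we count Gaussian sampling, eigendecomposition, and projection onto a convex set with an efficient separation oracle as polynomial-time operations. A function is *$L$-smooth* if its gradient is $L$-Lipschitz.

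**Games and $\Phi$-equilibria.** Player $i\in[n]$ has a strategy set $\mathcal X_i$, a utility $u_i$, and a family $\Phi_i$ of maps $\mathcal X_i\to\mathcal X_i$. Regularity assumptions on $u_i$ concern only the variable $x_i$, and concavity is never assumed. A distribution $\sigma$ over profiles is an *$\varepsilon$-approximate $\Phi$-equilibrium* [GJ03, SL07] if
$$\mathbb E_{x\sim\sigma}[u_i(\phi(x_i),x_{-i})-u_i(x)]\le\varepsilon\qquad\text{for all } i \text{ and all } \phi\in\Phi_i .$$

**Online learning.** In round $t$, an adversary who knows the past fixes a reward $u^t:\mathcal X\to\mathbb R$. The learner draws $x^t$ using fresh randomness and then observes derivatives of $u^t$ at $x^t$. The $\Phi$-regret is $\sup_{\phi\in\Phi}\sum_{t\le T}\big(u^t(\phi(x^t))-u^t(x^t)\big)$.

**Definition 1.** A learner *efficiently achieves error $\alpha$* for $\Phi$ if, for all $\varepsilon,\beta\in(0,1)$ and all $T\ge\mathrm{poly}$, it runs in time $T\cdot\mathrm{poly}$ and has $\Phi$-regret at most $(\alpha+\varepsilon)T$ with probability at least $1-\beta$. Here $\mathrm{poly}$ is a polynomial in $1/\varepsilon$, $\log(1/\beta)$ and the problem parameters $d,k,G,L,D,1/r,\delta,1/\delta,1/\lambda$. The notation $\tilde O$ hides polylogarithmic factors in these parameters and $1/\varepsilon$.

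Suppose all players independently run such learners on the rewards $u_i(\cdot,x^t_{-i})$. Then, with probability at least $1-n\beta$, the empirical distribution of play is an $(\alpha+\varepsilon)$-approximate $\Phi$-equilibrium. We therefore state the upper bounds for one learner.

**Strategy modifications.** Let $F:\mathcal X\to\mathbb R^{d\times k}$ be an efficiently computable measurable feature map with $\|F(x)\|_{\rm op}\le1$. For $\lambda\in(0,1]$, define
$$\Phi_F(\delta,\lambda)=\big\{x\mapsto x+F(x)\theta\ :\ \|\theta\|\le\delta,\ \ x+F(x)\theta/\lambda\in\mathcal X\text{ for all }x\in\mathcal X\big\}.$$
We do not assume that membership in this family can be tested. For a set $\Psi$ of maps $\mathcal X\to\mathcal X$ and $\delta\le D$, the interpolation-based family of [CDL+24] is
$$\Phi_{{\rm int},\Psi}(\delta)=\{x\mapsto x+\tau(\psi(x)-x)\ :\ \psi\in\Psi,\ 0\le\tau\le\delta/D\}.$$
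We write $\Phi_{\rm int}(\delta)$ when $\Psi$ is the set of constant maps.

## 3 Second-Order Φ-Equilibria for Finite-Dimensional Strategy Modifications

**Theorem 1.** *Suppose the rewards are $G$-Lipschitz and $L$-smooth, and their Hessians are $\rho$-Lipschitz in operator norm. Algorithm 1, which observes $\nabla u^t(x^t)$ and $\nabla^2u^t(x^t)$, efficiently achieves error*
$$2^{11}d^4L\delta^2\lambda+11\rho\delta^3$$
*for $\Phi_F(\delta,\lambda)$.*

**Corollary 1.** *Under the same assumptions, error $C\,(L/D+\rho)\,\delta^3$ is efficiently achievable for $\Phi_{{\rm int},\Psi}(\delta)$ in the following cases.*

1. *$\Psi$ is the set of all polynomial maps $\mathcal X\to\mathcal X$ of at most a fixed degree, and $C=\mathrm{poly}(d,D/r)$.*
2. *$\Psi$ is the convex hull of $k$ efficiently computable maps $\psi_j:\mathcal X\to\mathcal X$, and $C=\mathrm{poly}(d,k)$.*

*Proof.* Suppose every $\psi\in\Psi$ satisfies $\psi(x)-x=F(x)\theta$ for some $\|\theta\|\le\kappa D$. Then $\Phi_{{\rm int},\Psi}(\delta)\subseteq\Phi_F(\kappa\delta,\delta/D)$, and Theorem 1 applies.

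In case 2, take the columns of $F$ to be $(\psi_j(x)-x)/(D\sqrt k)$, so that $\kappa=\sqrt k$. In case 1, take normalized monomials in $x/D$ times coordinate vectors. A polynomial of fixed degree that is bounded by $D$ on $B(0,r)$ has coefficients at most $D\cdot\mathrm{poly}(D/r)$ in the monomials of $x/D$. To see this, restrict to the constantly many variables of one monomial and use equivalence of norms. Hence $\kappa=\mathrm{poly}(d,D/r)$. ∎

**High-level ideas.** To second order, the gain of a deviation is linear in $(\theta,\theta\theta^\top)$. We run online gradient ascent on a semidefinite relaxation of these pairs. At each strategy $x$, a point of the relaxation prescribes a drift and a covariance. If a random walk had these moments, its total gain would telescope, and we could play a random state of the walk.

The obstacle is that the prescribed noise may not fit inside $\mathcal X$. We discard the noise in every direction that lacks room. To control the loss, we impose Lovász–Schrijver constraints [LS91], which force the drift to aim at a point that does have room in the noisy directions. Whenever much noise is discarded, the drift then decreases a barrier function substantially. The barrier can rise by only $O(d\lambda)$ per step, so little noise is discarded on average.

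### 3.1 The Algorithm

Rescale space by the factor $\lambda/\delta$. This preserves $L\delta^2$ and $\rho\delta^3$, so we may assume $\delta=\lambda$. The deviations are then $\phi_\theta(x)=x+\lambda F(x)\theta$ for $\theta$ in
$$\Theta=\{\theta:\ \|\theta\|\le1,\ x+F(x)\theta\in\mathcal X\text{ for all }x\in\mathcal X\}.$$
Put $\mu_\theta=(\theta,\theta\theta^\top)$. These points lie in the convex set
$$\mathcal S=\{(\bar\theta,M):\ M\succeq\bar\theta\bar\theta^\top,\ \operatorname{tr}M\le1\},$$
which has diameter at most $3$ when matrices carry the Frobenius norm.

Given $\mu=(\bar\theta,M)\in\mathcal S$ and $x\in\mathcal X$, define
$$b=F(x)\bar\theta,\qquad \Sigma=F(x)(M-\bar\theta\bar\theta^\top)F(x)^\top .$$
Then $\Sigma\succeq0$ and $\|b\|^2+\operatorname{tr}\Sigma\le1$. The surrogate reward is
$$R_{u,x}(\mu)=\lambda\langle\nabla u(x),b\rangle+\tfrac{\lambda^2}{2}\langle\nabla^2u(x),\,bb^\top+\Sigma\rangle .$$
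It is linear in $\mu$, because $bb^\top+\Sigma=F(x)MF(x)^\top$. Its gradient norm and its absolute value on $\mathcal S$ are at most $\Gamma:=G+\sqrt d\,L$. By Taylor's theorem,
$$u(\phi_\theta(x))-u(x)\le R_{u,x}(\mu_\theta)+\rho\lambda^3/6 .\tag{1}$$

Let $K=32d^2$. The tolerance $\gamma\le\min\{r/3,\,r/D\}$ and the walk length $H$ are chosen in Lemma 3.

> **Algorithm 1.** Start with $\mu=0$. In each round $t$:
>
> 1. Run a *trial*. Draw $h$ uniformly from $[H]$, set $x_1=0$, and compute $x_{j+1}=\mathrm{Step}(x_j,\mu)$ for $j=1,\dots,h$.
> 2. If some call fails, project $\mu$ onto the halfspace given by Lemma 1, project the result onto $\mathcal S$, and return to line 1.
> 3. Otherwise play $x^t=x_h$, and update $\mu\leftarrow\Pi_{\mathcal S}\big[\mu+\nabla R_{u^t,x^t}/(\Gamma\sqrt T)\big]$.

> **Algorithm 2: $\mathrm{Step}(x,\mu)$.**
>
> 1. Compute $b$ and an orthonormal eigendecomposition $\Sigma=\sum_je_jv_jv_j^\top$.
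> 2. For each $a\in\{\pm v_j/2:j\in[d]\}$, let $q_a=x+b+\Sigma a/(1+\langle a,b\rangle)$. If some $q_a$ is at distance more than $\gamma$ from $\mathcal X$, **fail**.
> 3. Let $p=(x+b)/(1+\gamma/r)$ and $y=(1-\lambda)x+\lambda p$.
> 4. Let $J$ be the set of $j$ for which both points $y\pm K\lambda v_j$ lie in $\mathcal X$. Return $x^+=y+\eta$, where $\eta=\lambda\sum_{j\in J}s_j\sqrt{e_j}\,v_j$ and the $s_j$ are independent uniform signs.

### 3.2 Proof of Theorem 1

**Lemma 1.** *If Step fails, we can compute a halfspace that contains $\mu_\theta$ for every $\theta\in\Theta$ and is at distance at least $\gamma/6$ from $\mu$. If it succeeds, then $p\pm e_jv_j/4\in\mathcal X$ for all $j$, and $x^+\in\mathcal X$.*

*Proof.* Suppose the test fails at $a$. Let $q'=\Pi_{\mathcal X}[q_a]$ and $\nu=(q_a-q')/\|q_a-q'\|$. Writing $F=F(x)$, consider the affine function
$$\Lambda(\bar\theta,M)=(1+\langle a,F\bar\theta\rangle)\langle\nu,x-q'\rangle+\langle\nu,\,F\bar\theta+FMF^\top a\rangle .$$
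For $\theta\in\Theta$ we have $\Lambda(\mu_\theta)=(1+\langle a,F\theta\rangle)\langle\nu,x+F\theta-q'\rangle\le0$. On the other hand, $\Lambda(\mu)=(1+\langle a,b\rangle)\langle\nu,q_a-q'\rangle\ge\gamma/2$. Since $\|x-q'\|\le\|x-q_a\|\le2$, we have $\|\nabla\Lambda\|\le3$. So $\{\Lambda\le0\}$ is the required halfspace.

Suppose the test succeeds. Every $q_a$ lies in $\mathcal X+B(0,\gamma)\subseteq(1+\gamma/r)\mathcal X$. The segment between $q_{v_j/2}$ and $q_{-v_j/2}$ contains $x+b\pm e_jv_j/3$. Dividing by $1+\gamma/r\le4/3$ gives $p\pm e_jv_j/4\in\mathcal X$, and hence $p,y\in\mathcal X$. Finally, $\sum_j\sqrt{e_j}\le\sqrt d\le K$, so $x^+$ is a convex combination of $y$ and the points $y\pm K\lambda v_j$ with $j\in J$. ∎

The analysis uses a barrier that the algorithm never computes. Every convex body in $\mathbb R^d$ has a self-concordant barrier $\mathcal B$ with parameter $d$ [LY21]. Write $\|v\|_x^2=v^\top\nabla^2\mathcal B(x)v$. The function $\mathcal B$ is convex, and for $x\in\operatorname{int}\mathcal X$ it has the following standard properties [Nes18, Chapter 5].

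- **(B1)** If $\|v\|_x<1$, then $x+v\in\operatorname{int}\mathcal X$. If $\|v\|_x\le\frac12$, then $\mathcal B(x+v)\le\mathcal B(x)+\langle\nabla\mathcal B(x),v\rangle+\|v\|_x^2$.
- **(B2)** $\langle\nabla\mathcal B(x),q-x\rangle\le d$ for all $q\in\mathcal X$.
- **(B3)** $\langle\nabla\mathcal B(x+v)-\nabla\mathcal B(x),v\rangle\ge\|v\|_x^2/(1+\|v\|_x)$ whenever $x+v\in\operatorname{int}\mathcal X$.

Apply (B3) with $v=(q-x)/2$ and (B2) at $x+v$. Since $t^2/(1+t)\ge t-1$ and $2d+2\le 4d$, we get
$$\|q-x\|_x\le 4d-\langle\nabla\mathcal B(x),q-x\rangle\qquad\text{for all }q\in\mathcal X.\tag{2}$$

**Lemma 2 (Key inequality).** *Suppose $\lambda\le\frac12$, $x\in\operatorname{int}\mathcal X$, and Step succeeds. Let $\ell=\sum_{j\notin J}e_j$ be the discarded variance. Then $x^+\in\operatorname{int}\mathcal X$ and*
$$\ell\le2^{11}d^4\lambda+256d^3\big(\mathcal B(x)-\mathbb E\,\mathcal B(x^+)\big).$$

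*Proof.* The point $y$ is interior. Let $Z=\max_je_j\|v_j\|_y$.

*The drift.* Apply (2) at $y$ to the two points $p\pm e_jv_j/4$, add, and use the triangle inequality. This gives $\langle\nabla\mathcal B(y),p-y\rangle\le4d-Z/4$. Since $y-x=\frac{\lambda}{1-\lambda}(p-y)$, convexity yields
$$\mathcal B(y)-\mathcal B(x)\le\tfrac{\lambda}{1-\lambda}(4d-Z/4)\le8d\lambda-\lambda Z/4 .$$

*The retained noise.* For $j\in J$, applying (2) at $y$ to $y\pm K\lambda v_j$ gives $K\lambda\|v_j\|_y\le4d$. Hence $\|\eta\|_y\le4d^{3/2}/K\le\frac12$. By (B1), $x^+$ is interior and
$$\mathbb E\,\mathcal B(x^+)-\mathcal B(y)\le\lambda^2\sum_{j\in J}e_j\|v_j\|_y^2\le\lambda\cdot\frac{4d}{K}\cdot dZ=\lambda Z/8 .$$

*The discarded noise.* For $j\notin J$, (B1) implies $K\lambda\|v_j\|_y\ge1$. Hence $\ell\le Kd\lambda Z$.

Together these give $\mathbb E\,\mathcal B(x^+)-\mathcal B(x)\le8d\lambda-\ell/(8Kd)$, which is the claim. ∎

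**Lemma 3.** *There are polynomially bounded $1/\gamma$ and $H$ with the following property. Fix $\mu\in\mathcal S$ and a reward $u$. Let $Y=R_{u,x_h}(\mu)$ if the trial succeeds, and $Y=0$ otherwise. Then*
$$\mathbb E\,Y\le\alpha_0:=2^{10}d^4L\lambda^3+5\rho\lambda^3+\varepsilon/4 .$$

*Proof.* In a successful step, $x^+-x=\lambda(p-x)+\eta$, where $\|(p-x)-b\|\le\gamma D/r\le 1$ and $\|\eta\|\le\lambda$. Thus $\|x^+-x\|\le3\lambda$. The noise has mean zero and covariance $\lambda^2\sum_{j\in J}e_jv_jv_j^\top$. Taylor's theorem gives
$$R_{u,x}(\mu)\le\mathbb E[u(x^+)-u(x)]+\tfrac12L\lambda^2\ell+5\rho\lambda^3+(G+2L)\gamma D/r.\tag{3}$$

Run the walk for all $H$ steps, freezing it at the first failure. Let $I_j$ indicate that the first $j$ calls succeed. It is determined by $x_1,\dots,x_j$, and $\mathbb E\,Y=\frac1H\sum_j\mathbb E[I_jR_{u,x_j}(\mu)]$.

For interior $x$, the point $-(r/D)x$ lies in $\mathcal X$. Convexity and (B2) therefore give $\mathcal B(0)-\mathcal B(x)\le\langle\nabla\mathcal B(0),-x\rangle\le dD/r$. Summing Lemma 2 along the frozen walk, we obtain
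$$\sum_j\mathbb E[I_j\ell_j]\le2^{11}d^4\lambda H+256d^4D/r .$$
For $\lambda>\frac12$ this bound holds trivially, because $\ell_j\le1$.

The increments of $u$ along the frozen walk sum to at most $GD$. Summing (3) now gives
$$\mathbb E\,Y\le2^{10}d^4L\lambda^3+5\rho\lambda^3+\frac{(G+2L)\gamma D}{r}+\frac{GD+128d^4LD/r}{H}.$$
Choose $\gamma$ and $H$ so that the last two terms total at most $\varepsilon/4$. ∎

*Proof of Theorem 1.* Fix $\theta\in\Theta$, noting that $0\in\Theta$. By Lemma 1, each failed trial decreases $\|\mu-\mu_\theta\|^2$ by at least $\gamma^2/36$. Each gradient step increases it by at most $6/\sqrt T+1/T$. There are therefore at most $576\sqrt T/\gamma^2$ failures. For $T\ge(576/\gamma^2)^2$, there are at most $2T$ trials in total, which bounds the running time.

Let $\mu^t$ be the value of $\mu$ when $x^t$ is played, and let $R^t=R_{u^t,x^t}$. The extra projections never increase the distance to $\mu_\theta$. The usual analysis of online gradient ascent [Zin03] therefore gives, for all $\theta\in\Theta$ at once,
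$$\sum_tR^t(\mu_\theta)\le\sum_tR^t(\mu^t)+5\Gamma\sqrt T .$$

The sum $\sum_tR^t(\mu^t)$ equals the sum of the variables $Y$ over all trials. Both $\mu$ and $u^t$ are fixed before a trial starts. By Lemma 3, each $Y$ has conditional mean at most $\alpha_0$, and $|Y|\le\Gamma$. Azuma's inequality bounds the sum by $2T\alpha_0+4\Gamma\sqrt{T\log(1/\beta)}$ with probability at least $1-\beta$. Combining this with (1) proves the theorem. ∎

## 4 Interpolation-Based Modifications without Second Derivatives

For $\Phi_{\rm int}(\delta)$, the cubic bound holds without any assumption on the Hessian.

**Theorem 2.** *Suppose the rewards are $G$-Lipschitz and $L$-smooth. Suppose the learner observes $\nabla u^t(x^t)$, or an unbiased estimate of it with norm at most $G$. Then error $\tilde O(d^7)\,L\delta^3/D$ is efficiently achievable for $\Phi_{\rm int}(\delta)$.*

**Theorem 3.** *Suppose the rewards are only $G$-Lipschitz, and the learner observes $\nabla u^t(x^t)$ whenever it exists. Then error $\tilde O(d^8)\,G\delta^2/r$ is efficiently achievable for $\Phi_{\rm int}(\delta)$.*

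**High-level ideas.** Consider the walk $x\leftarrow x+\lambda(z-x)$ with independent random targets $z$. Its stationary law is nearly Gaussian, with width of order $\sqrt\lambda$. This is much larger than the step length $\lambda$, so the learner's own randomness smooths the reward.

We write down this Gaussian directly from pseudo-moments, together with its first Edgeworth correction. In directions where it is too thin to smooth the reward, we add a bonus to the deviator's surrogate reward. The learner's own pseudo-distribution collects little of this bonus.

### 4.1 Proof of Theorem 2

Rescale so that $D=1$, and put $\lambda=\delta$. The deviations are $\phi_{s,z}(x)=x+s\lambda(z-x)$ for $(s,z)\in[0,1]\times\mathcal X$.

**I: The relaxation.** Let $\mathcal P$ be the space of polynomials of degree at most 2 in $s$ and at most 3 in $z$. Let $\mathcal S$ be the set of linear functionals $\tilde{\mathbb E}$ on $\mathcal P$ with the following properties. First, $\tilde{\mathbb E}1=1$, every monomial has value in $[-1,1]$, and $\tilde{\mathbb E}[s\|z\|^2]\le1$. Second, for every $g\in\{\pm s,\pm sz_1,\dots,\pm sz_d\}$,
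$$\tilde{\mathbb E}[(1+g)z]\in\tilde{\mathbb E}[1+g]\cdot\mathcal X,\qquad\tilde{\mathbb E}[s(1+g)f(z)^2]\ge0\ \text{ for all affine }f.\tag{4}$$
The set $\mathcal S$ is convex and has an efficient separation oracle. It contains evaluation at each point of $[0,1]\times\mathcal X$. Condition (4) extends to convex combinations of the listed $g$, including $g=0$.

Fix $\tilde{\mathbb E}\in\mathcal S$. Put $m=\tilde{\mathbb E}z\in\mathcal X$, $w=z-m$ and $\Sigma=\tilde{\mathbb E}[s\,ww^\top]$.

**Lemma 4.**

1. *$\Sigma\succeq0$, $\operatorname{tr}\Sigma\le4$ and $\|\tilde{\mathbb E}[sw]\|\le2$.*
2. *$m+\Sigma a\in\mathcal X$ whenever $\|a\|\le1/(4\sqrt d)$.*
3. *For all $a,c,c'\in\mathbb R^d$,*
$$\big|\tilde{\mathbb E}[s^2\langle a,w\rangle\langle c,w\rangle\langle c',w\rangle]\big|\le2\sqrt d\,\|a\|\,(c^\top\Sigma c)^{1/2}(c'^\top\Sigma c')^{1/2}.$$

*Proof.* By (4) with $g=0$, the form $f\mapsto\tilde{\mathbb E}[sf^2]$ is positive semidefinite on affine functions. Item 1 follows from the identity $\|w\|^2=2\|z\|^2+2\|m\|^2-\|z+m\|^2$ and Cauchy–Schwarz.

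If $\|a\|\le1/(2\sqrt d)$, then $\pm s\langle a,w\rangle$ are convex combinations of the listed $g$. The first part of (4) gives $\Sigma a=\tilde{\mathbb E}[(1+s\langle a,w\rangle)w]\in2(\mathcal X-m)$, which proves item 2. The second part gives $-\Sigma\preceq\tilde{\mathbb E}[s^2\langle a,w\rangle ww^\top]\preceq\Sigma$, which proves item 3. ∎

**II: The distribution played.** Let $\zeta\le\frac12$ be an inverse-polynomial parameter, chosen in Part IV. Set
$$Q=\sqrt d+\sqrt{2\log(1/\zeta)},\qquad K=128d^3Q^6 .$$
Let $v_1,\dots,v_{d'}$ be orthonormal eigenvectors of $\Sigma$ for its eigenvalues $e_j\ge K\lambda$, and let $V$ be their span. Put $c_j=\sqrt{\lambda e_j/2}\,v_j$.

Decompose each vector orthogonally as $a=a^V+a^\perp$, write $a^V=\sum_j[a]_jc_j$, and define $\|a\|_*^2=\sum_j[a]_j^2$. Then
$$\|a\|_*\le\frac{\sqrt{2/K}}{\lambda}\|a\|,\qquad\tilde{\mathbb E}[s\|w\|_*^2]\le\frac{2d}\lambda,\qquad\tilde{\mathbb E}[s\|w^\perp\|^2]\le dK\lambda.\tag{5}$$

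Let $N$ be a standard Gaussian in $\mathbb R^{d'}$, and let $\xi=\sum_jN_jc_j$. Then $\mathbb E\|\xi\|^2\le2\lambda$. Define vectors in $V$ by
$$\kappa_{jk}=\frac{\lambda^2}{18}\,\tilde{\mathbb E}\big[s^2[w]_j[w]_k\,w^V\big]-\frac\lambda3\,\mathbf 1_{j=k}\,\tilde{\mathbb E}[s\,w^V].$$
Lemma 4 gives $\|\kappa_{jk}\|\le\frac29\sqrt d\,\lambda+\frac23\lambda\le\sqrt d\,\lambda$. Define the cubic Hermite polynomial
$$h(N)=\sum_{i,j,k}[\kappa_{jk}]_i\,\big(N_iN_jN_k-\mathbf 1_{i=j}N_k-\mathbf 1_{i=k}N_j-\mathbf 1_{j=k}N_i\big).$$
By (5), the squares of the numbers $[\kappa_{jk}]_i$ sum to at most $2d^3/K$. Hence $\mathbb E h^2\le1$. The event $\mathcal E=\{\|N\|\le Q\}$ has probability at least $1-\zeta$, and on it $|h|\le4Q^3\sqrt{2d^3/K}=\frac12$.

The learner draws $N$ conditioned on $\mathcal E$, replaces it by $-N$ with probability $(1-h(N))/2$, and plays $x=m+\xi$. Since $h$ is odd, the resulting $N$ has density $1+h$ with respect to the conditioned Gaussian. The strategy is feasible by Lemma 4, because $\xi=\Sigma a$ with $\|a\|\le Q/\sqrt{2K}\le1/(4\sqrt d)$.

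**III: A surrogate with pseudo-expectation zero.** In this part, $\mathbb E$ refers to the unconditioned Gaussian. Let $u:\mathbb R^d\to\mathbb R$ be $L$-smooth, with bounded derivatives of every order at least two. Put $U(y)=\mathbb E\,u(y+\xi)$. Writing $\partial_a$ for the directional derivative, define
$$\Delta=\sum_j\partial_{c_j}^2,\qquad\mathcal K=\sum_{j,k}\partial_{\kappa_{jk}}\partial_{c_j}\partial_{c_k}.$$
Gaussian integration by parts gives
$$\mathbb E[(1+h)\,u(y+\xi)]=(1+\mathcal K)U(y),\qquad\mathbb E[(1+h)\langle\nabla u(y+\xi),\xi\rangle]=(\Delta+\mathcal K\Delta+3\mathcal K)U(y).\tag{6}$$
The second identity follows from the first by replacing $\xi$ with $t\xi$, which multiplies $\mathcal K$ by $t^3$, and differentiating at $t=1$.

For arbitrary $a,a'$ and for $a_1,\dots,a_j\in V$, we also have
$$|\partial_a\partial_{a'}\partial_{a_1}\cdots\partial_{a_j}U(y)|\le\sqrt{j!}\;L\,\|a\|\,\|a'\|\prod_i\|a_i\|_* .\tag{7}$$
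Indeed, integrating the last $j$ derivatives by parts leaves $\partial_a\partial_{a'}u$ times a Hermite polynomial whose $L^2$ norm is at most $\sqrt{j!}\prod_i\|a_i\|_*$.

Abbreviate $\partial_V=\partial_{w^V}$ and $\partial_\perp=\partial_{w^\perp}$. Define the surrogate $P\in\mathcal P$ and the bonus $S\in\mathcal P$ by
$$P(s,z)=\Big[(1+\mathcal K)\Big(\lambda\partial_w-\lambda\Delta+\tfrac{\lambda^2s}2\big(\partial_V^2+2\partial_V\partial_\perp\big)\Big)+\tfrac{\lambda^3s^2}6\partial_V^3-\lambda^2s\,\partial_V\Delta-3\lambda\mathcal K\Big]U(m),$$
$$S(s,z)=C_1L\lambda^2s\Big(\|w^\perp\|^2+d^4\big(\lambda+\lambda^2\|w\|_*^2\big)\Big),$$
where $C_1$ is a sufficiently large absolute constant.

**Lemma 5.** *We have $\tilde{\mathbb E}P=0$ and $\tilde{\mathbb E}S=O(dKL\lambda^3)$. For every $(s,z)\in[0,1]\times\mathcal X$, with $x=m+\xi$,*
$$\mathbb E\big[(1+h)\big(u(\phi_{s,z}(x))-u(x)\big)\big]\le s\,\big(P(s,z)+S(s,z)\big).$$

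*Proof.* We have $\tilde{\mathbb E}\partial_w=0$. Since $V$ is spanned by eigenvectors of $\Sigma$, we also have $\tilde{\mathbb E}[s\,\partial_V\partial_\perp]=0$ and $\tilde{\mathbb E}[s\,\partial_V^2]=(2/\lambda)\Delta$. So the operator multiplied by $1+\mathcal K$ has pseudo-expectation zero. The definition of $\kappa_{jk}$ says exactly that
$$3\lambda\mathcal K=\tilde{\mathbb E}\big[\tfrac{\lambda^3s^2}6\partial_V^3-\lambda^2s\,\partial_V\Delta\big].$$
Hence $\tilde{\mathbb E}P=0$. The bound on $\tilde{\mathbb E}S$ follows from (5) and $K\ge d^4$.

For the inequality, put $\tau=s\lambda$, so that $\phi_{s,z}(x)=(x+\tau w^V)+\tau(w^\perp-\xi)$. Expand $u$ to first order around $x+\tau w^V$. Since $\mathbb Eh^2\le1$ and $\mathbb E\|\xi\|^4=O(\lambda^2)$, the weighted expectation of the error is $O(L\tau^2(\|w^\perp\|^2+\lambda))$. Up to this error, (6) shows that the left side equals
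$$\big[(1+\mathcal K)(1+\tau\partial_\perp-\tau\Delta)-3\tau\mathcal K\big]U(m+\tau w^V)-(1+\mathcal K)U(m).$$

Expand each piece of the first term around $m$ in the direction $w^V$, to the order shown below. Bound each remainder by (7), with the listed vectors as $a,a'$. We use $\|w\|\le1$, $\|c_j\|_*=1$ and $\|\kappa_{jk}\|\le\sqrt d\,\lambda$.

| Piece | Order | $a,a'$ | Remainder, divided by $O(L)$ |
|---|---|---|---|
| $U$ | 3 | $w^V,w^V$ | $\tau^4\lVert w\rVert_*^2$ |
| $\mathcal KU$ | 2 | $\kappa_{jk},w^V$ | $d^{5/2}\lambda\tau^3\lVert w\rVert_*^2$ |
| $\tau\partial_\perp U$ | 1 | $w^\perp,w^V$ | $\tau^3\lVert w^\perp\rVert\,\lVert w\rVert_*$ |
| $\tau\mathcal K\partial_\perp U$ | 1 | $\kappa_{jk},w^\perp$ | $d^{5/2}\lambda\tau^3\lVert w\rVert_*^2$ |
| $-\tau\Delta U$ | 1 | $w^V,w^V$ | $d\,\tau^3$ |
| $-\tau(\mathcal K\Delta+3\mathcal K)U$ | 0 | $\kappa_{jk},w^V$ | $d^{7/2}\lambda\tau^2$ |

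After subtracting $(1+\mathcal K)U(m)$, the retained terms add up to exactly $sP(s,z)$. We have $\tau\le\lambda$ and $\tau\|w^\perp\|\|w\|_*\le\|w^\perp\|^2+\lambda^2\|w\|_*^2$. So all the errors together are at most $sS(s,z)$. ∎

**IV: Learning.** We use the dimension-free Whitney extension theorem [Wel73, ALM18]. Suppose a function and a vector field on a subset of $\mathbb R^d$ satisfy
$$|u(x)-u(y)-\langle\nabla u(y),x-y\rangle|\le L\|x-y\|^2,\qquad\|\nabla u(x)-\nabla u(y)\|\le L\|x-y\|.$$
Then they extend to a $C_0L$-smooth function on $\mathbb R^d$ and its gradient, for an absolute constant $C_0$. For the analysis only, extend each reward in this way and absorb $C_0$ into $C_1$.

Each term of $P$ contains at least one derivative, and at most one in a direction outside $V$. Integrating all but one derivative by parts gives
$$P(s,z)=\mathbb E\,\langle\nabla u(m+\xi),\,W(N;s,z)\rangle .$$
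Here $W$ is an explicit vector polynomial that does not depend on $u$. It has degree at most four in $N$, and its coefficients are bounded by $\mathrm{poly}(d,1/\lambda)$, uniformly in $K$. In this form Lemma 5 involves only $u$ and $\nabla u$, so by mollification it holds for the extended rewards.

In round $t$, the learner holds $\tilde{\mathbb E}^t\in\mathcal S$, plays as in Part II, and receives the gradient estimate $g^t$. It forms the polynomial
$$R^t(s,z)=\frac{\langle g^t,W^t(N^t;s,z)\rangle}{1+h^t(N^t)}+S^t(s,z),$$
and takes a step of online gradient ascent on $\mathcal S$ with the linear reward $\tilde{\mathbb E}\mapsto\tilde{\mathbb E}R^t$. The coefficients of $R^t$ are polynomially bounded. Hence, for all $(s,z)$,
$$\sum_tR^t(s,z)\le\sum_t\tilde{\mathbb E}^tR^t+\mathrm{poly}\cdot\sqrt T.\tag{8}$$

Conditioning on $\mathcal E$ changes the Gaussian mean of a function $f$ by at most $4\sqrt\zeta\,(\mathbb Ef^2)^{1/2}$. The integrands above have $L^2$ norm at most $\mathrm{poly}(d,1/\lambda)(G+L)$, uniformly in $K$. So for a suitable inverse-polynomial $\zeta$, Lemma 5 gives two bounds, conditionally on the past and on $u^t$:

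- The quantity $u^t(\phi_{s,z}(x^t))-u^t(x^t)-sR^t(s,z)$ has mean at most $\varepsilon/4$, for each $(s,z)$.
- The quantity $\tilde{\mathbb E}^tR^t$ has mean at most $O(dKL\lambda^3)+\varepsilon/4$.

Both quantities are polynomially bounded, and the first has a polynomial Lipschitz constant in $(s,z)$. Apply Azuma's inequality to both. For the first, take a union bound over an inverse-polynomial net of $[0,1]\times\mathcal X$. Together with (8), this bounds the regret by $(O(dKL\lambda^3)+\varepsilon)T$ with probability at least $1-\beta$, once $T\ge\mathrm{poly}$. Finally, $dK=\tilde O(d^7)$. ∎

### 4.2 Proof of Theorem 3

Let $\lambda=\delta/D$, and let $\omega$ be uniform on $B(0,r)$. Define
$$\bar u^t(y)=\mathbb E\,u^t\big((1-\lambda)y+\lambda\omega\big).$$
Uniform distributions on two balls of radius $\lambda r$ whose centers are $a$ apart have total variation distance at most $da/(\lambda r)$. Hence $\bar u^t$ is $G$-Lipschitz and $\bar L$-smooth with $\bar L=2dG/(\lambda r)$.

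Run the learner of Theorem 2 on the rewards $\bar u^t$. When it outputs $y^t$, play $x^t=(1-\lambda)y^t+\lambda\omega^t\in\mathcal X$. By Rademacher's theorem, $(1-\lambda)\nabla u^t(x^t)$ exists almost surely, and it is an unbiased estimate of $\nabla\bar u^t(y^t)$.

For $\phi(x)=x+\tau(z-x)$ with $\tau\le\lambda$, we have
$$\phi(x^t)=(1-\lambda)\phi(y^t)+\lambda\omega^t+\tau\lambda(z-\omega^t).$$
Given $y^t$, the mean of $u^t(\phi(x^t))-u^t(x^t)$ is therefore at most $\bar u^t(\phi(y^t))-\bar u^t(y^t)+GD\lambda^2$. Azuma's inequality and a net over $(\tau,z)$ transfer the regret bound. The resulting error is
$$\tilde O(d^7)\,\bar L\delta^3/D+G\delta^2/D=\tilde O(d^8)\,G\delta^2/r.\qquad∎$$

## 5 Hardness Beyond the Threshold

We use the Motzkin–Straus quadratics from the hardness proof of [CDL+24], with a new analysis that needs only deviations with small $\lambda$. An algorithm may output its distribution as a list or as a polynomial-size sampling circuit.

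**Theorem 4.** *There is an absolute constant $c>0$ with the following property. Let $\delta,\lambda$ be efficiently computable functions of $d$ with $1/\mathrm{poly}(d)\le\delta\le\lambda\le1$. Consider one-player games on $\mathcal X=\{x\in\mathbb R^d_{\ge0}:\|x\|_1\le1\}$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized polynomial-time algorithm finds an $\varepsilon$-approximate $\Phi$-equilibrium with probability at least $2/3$ in any of these cases.*

1. *The utility is quadratic with $G,L=O(d)$, the family is $\Phi_F(\delta,\lambda)$ for an explicit $F$ with $k=d+1$, and $\varepsilon=c\,\delta^2\lambda/d^6$.*
2. *The utility is quadratic with $G,L=O(d)$, the family is $\Phi_{\rm int}(\delta)$, and $\varepsilon=c\,\delta^3/d^6$.*
3. *The utility is $3\sqrt d$-Lipschitz, the family is $\Phi_{\rm int}(\delta)$, and $\varepsilon=c\,\delta^2/d^4$.*

After a translation, this set has $D/r=O(d)$. Taking $\delta$ to be a small inverse polynomial in $d$ shows that no bound in the last column of Table 1 can be improved by a positive power of $\delta$, whatever polynomial factor in $d$ is allowed. The polynomial families in Corollary 1 contain the constant maps, so case 2 applies to them.

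*Proof.* We decide whether a graph on $d$ vertices, with adjacency matrix $A$ and clique number $\omega$, satisfies $\omega\ge q$. Here $2\le q\le d$. Let
$$f(x)=x^\top Ax-\Big(1-\frac1{q-1/2}\Big)\|x\|_1^2 .$$
On $\mathcal X$, this is a quadratic form whose matrix has entries in $[-1,1]$. The Motzkin–Straus theorem [MS65] states that the maximum of $x^\top Ax$ over the probability simplex is $1-1/\omega$. With $\eta=1/(2d^2)$, we obtain:

- If $\omega\ge q$, then $f(z^*)\ge\eta$ for some $z^*\in\mathcal X$ with $\|z^*\|_1=1$.
- If $\omega<q$, then $f(x)\le-\eta\|x\|_1^2$ for all $x\in\mathcal X$.

In each case we show that $\mathbb E_\sigma\|x\|_1$ separates these two situations by an inverse-polynomial gap. Sampling from $\sigma$ then decides the clique problem.

**Cases 1 and 2.** The utility is $f$. Take $(\delta_0,\lambda_0)=(\delta/2,\lambda)$ in case 1, and $\delta_0=\lambda_0=\delta/\sqrt2$ in case 2. Put $\ell=\delta_0/\lambda_0\le1$ and $\pi(x)=x\min\{1,\ell/\|x\|_1\}$. For $z\in\mathcal X$, define
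$$\phi_z(x)=x+\lambda_0(\ell z-\pi(x)).$$
In case 2 we have $\ell=1$ and $D=\sqrt2$, so $\phi_z\in\Phi_{\rm int}(\delta)$. In case 1, take $F(x)=[\,I\ \ {-\pi(x)/\ell}\,]/\sqrt2$ and $\theta=\sqrt2\,\delta_0(z,1)$. The vector $x-\pi(x)+\ell z$ is nonnegative and has $\ell_1$ norm at most $\max\{\|x\|_1,\ell\}\le1$. Hence $\phi_z\in\Phi_F(\delta,\lambda)$.

Write $\phi_z(x)=(1-a)x+\delta_0z$, where $a=\lambda_0\min\{1,\ell/\|x\|_1\}$. Note that $a\|x\|_1\le\delta_0$. Let $\vartheta=\delta_0\eta/32\le\ell$, and choose $c$ so that $\varepsilon\le\lambda_0\eta\vartheta^2$.

If $\omega\ge q$, then
$$f(\phi_{z^*}(x))-f(x)\ge\delta_0^2\eta-2a\|x\|_1^2-2\delta_0\|x\|_1\ge\delta_0^2\eta-4\delta_0\|x\|_1 .$$
Since $\varepsilon\le\delta_0^2\eta/2$, the equilibrium condition gives $\mathbb E\|x\|_1\ge4\vartheta$.

If $\omega<q$, then
$$f(\phi_0(x))-f(x)\ge a\eta\|x\|_1^2=\lambda_0\eta\,\|x\|_1\min\{\|x\|_1,\ell\}.$$
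Also $\|x\|_1\le\vartheta+\|x\|_1\min\{\|x\|_1,\ell\}/\vartheta$. Hence $\mathbb E\|x\|_1\le\vartheta+\varepsilon/(\lambda_0\eta\vartheta)\le2\vartheta$.

**Case 3.** Let $u(x)=f(x)/\|x\|_1$, with $u(0)=0$. This function is positively homogeneous, satisfies $|u(x)|\le\|x\|_1$, and has partial derivatives bounded by $3$. Let $\lambda_0=\delta/\sqrt2$, and choose $c$ so that $\varepsilon\le\lambda_0^2\eta^2/16$.

If $\omega\ge q$, interpolating toward $z^*$ with step $\lambda_0$ gains at least $\lambda_0\eta-4\|x\|_1$. So $\mathbb E\|x\|_1\ge\lambda_0\eta/8$. If $\omega<q$, interpolating toward $0$ gains at least $\lambda_0\eta\|x\|_1$. So $\mathbb E\|x\|_1\le\lambda_0\eta/16$. ∎

Our bounds improve on $L\delta^2/2$ only when $\lambda$ is below an inverse polynomial in $d$. For general convex sets, some such restriction is necessary.

**Proposition 1.** *Consider a randomized algorithm that makes at most $m$ calls to $\Pi_{\mathcal X}$ and outputs a distribution on at most $m$ points. For every $\lambda$ with $16\ln(16m)/d\le\lambda\le1$, there is a one-player game with utility $\|x\|^2$ and $L=2$ on which, with probability at least $3/4$, the output is infeasible or has error at least $L\delta^2/16$ for $\Phi_{\rm int}(\delta)$, where $\delta=\lambda D$.*

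*Proof.* Let $r^2=2\ln(16m)/d$. Let $z$ be uniform on the unit sphere, and let $\mathcal X=\operatorname{conv}(B(0,r)\cup\{z\})$, so that $D=1+r\le2$.

Run the algorithm with the oracle of $B(0,r)$. For a fixed $q$, we have $\Pr[\,|\langle z,q\rangle|>r\|q\|\,]\le2e^{-dr^2/2}=1/(8m)$. So with probability at least $3/4$, all query and output points satisfy $|\langle z,q\rangle|\le r\|q\|$. On this event the two oracles give the same answers, and every feasible output point $x$ lies in $B(0,r)$. For such a point,
$$\|x+\lambda(z-x)\|^2-\|x\|^2\ge\lambda^2-4\lambda r^2\ge\lambda^2/2\ge L\delta^2/16 .$$
By averaging, some fixed $z$ has the claimed property. ∎

## 6 Discussion and Future Directions

Second-order stability can be learned by uncoupled dynamics on every convex strategy set. For finite-dimensional families, the first-order barrier comes from deviations that travel a non-negligible fraction of the way to the boundary. We leave three questions open.

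**Dependence on the dimension.** Our thresholds are sharp only up to polynomial factors in $d$. For smooth games the upper bounds lose $d^4$ or $\tilde O(d^7)$, while Proposition 1 forces a loss of about $d$. What is the right factor, and does it improve on cubes and simplices?

**Richer deviations with less smoothness.** Theorems 2 and 3 cover interpolation with constant maps. Do the same exponents hold for affine maps?

**Simpler dynamics.** Our learners maintain semidefinite relaxations. Can a noisy gradient method with a cheaply updated covariance achieve comparable guarantees?

## References

- [ADF+26] I. Anagnostides, C. Daskalakis, G. Farina, N. Golowich, T. Sandholm, B. H. Zhang. On the complexity of correlated equilibria beyond normal-form games. arXiv:2605.17665.
- [Ahu24] M. Ş. Ahunbay. First-order (coarse) correlated equilibria in non-concave games. Preprint, 2024.
- [ALM18] D. Azagra, E. Le Gruyer, C. Mudarra. Explicit formulas for $C^{1,1}$ and $C^{1,\omega}_{\rm conv}$ extensions of 1-jets in Hilbert and superreflexive spaces. *J. Funct. Anal.*, 2018.
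- [CDL+24] Y. Cai, C. Daskalakis, H. Luo, C.-Y. Wei, W. Zheng. On tractable $\Phi$-equilibria in non-concave games. NeurIPS 2024. Full version: arXiv:2403.08171.
- [Das22] C. Daskalakis. Non-concave games: A challenge for game theory's next 100 years. 2022.
- [DFF+25] C. Daskalakis, G. Farina, M. Fishelson, C. Pipis, J. Schneider. Efficient learning and computation of linear correlated equilibrium in general convex games. STOC 2025.
- [DS24] P. Dvurechensky, M. Staudigl. Barrier algorithms for constrained non-convex optimization. arXiv:2404.18724.
- [DSZ21] C. Daskalakis, S. Skoulakis, M. Zampetakis. The complexity of constrained min-max optimization. STOC 2021.
- [FKM05] A. Flaxman, A. Kalai, H. B. McMahan. Online convex optimization in the bandit setting. SODA 2005.
- [GGM08] G. Gordon, A. Greenwald, C. Marks. No-regret learning in convex games. ICML 2008.
- [GJ03] A. Greenwald, A. Jafari. A general class of no-regret learning algorithms and game-theoretic equilibria. COLT 2003.
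- [HLY19] G. Haeser, H. Liu, Y. Ye. Optimality condition and complexity analysis for linearly-constrained optimization without differentiability on the boundary. *Math. Program.*, 2019.
- [HSZ17] E. Hazan, K. Singh, C. Zhang. Efficient regret minimization in non-convex games. ICML 2017.
- [KPS24] G. Kornowski, S. Padmanabhan, O. Shamir. On the hardness of meaningful local guarantees in nonsmooth nonconvex optimization. arXiv:2409.10323.
- [LS91] L. Lovász, A. Schrijver. Cones of matrices and set-functions and 0–1 optimization. *SIAM J. Optim.*, 1991.
- [LY21] Y. T. Lee, M.-C. Yue. Universal barrier is $n$-self-concordant. *Math. Oper. Res.*, 2021.
- [MOJ18] A. Mokhtari, A. Ozdaglar, A. Jadbabaie. Escaping saddle points in constrained optimization. NeurIPS 2018.
- [MS65] T. Motzkin, E. Straus. Maxima for graphs and a new proof of a theorem of Turán. *Canad. J. Math.*, 1965.
- [Nes18] Y. Nesterov. *Lectures on Convex Optimization*. Springer, 2018.
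- [NLR18] M. Nouiehed, J. D. Lee, M. Razaviyayn. Convergence to second-order stationarity for constrained non-convex optimization. arXiv:1810.02024.
- [SFJ26] A. Soleymani, G. Farina, P. Jaillet. Exact-form regret for gradient descent, mirror descent and follow-the-regularized-leader. arXiv:2609.09466.
- [SL07] G. Stoltz, G. Lugosi. Learning correlated equilibria in games with compact sets of strategies. *Games Econ. Behav.*, 2007.
- [Wel73] J. C. Wells. Differentiable functions on Banach spaces with Lipschitz derivatives. *J. Differential Geom.*, 1973.
- [ZAFS24] B. H. Zhang, I. Anagnostides, G. Farina, T. Sandholm. Efficient $\Phi$-regret minimization with low-degree swap deviations in extensive-form games. arXiv:2402.09670.
- [ZAT+25a] B. H. Zhang, I. Anagnostides, E. Tewolde, R. E. Berker, G. Farina, V. Conitzer, T. Sandholm. Learning and computation of $\Phi$-equilibria at the frontier of tractability. arXiv:2502.18582.
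- [ZAT+25b] B. H. Zhang, I. Anagnostides, E. Tewolde, R. E. Berker, G. Farina, V. Conitzer, T. Sandholm. Expected variational inequalities. ICML 2025.
- [Zin03] M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. ICML 2003.
- [ZL22] J. Zimmert, T. Lattimore. Return of the bias: Almost minimax optimal high probability bounds for adversarial linear bandits. COLT 2022.

## A Related Work

**Local equilibria in non-concave games.** The closest work is [CDL+24], from which we take the solution concept, the interpolation-based families and the hard quadratics. Ahunbay [Ahu24] and Soleymani, Farina and Jaillet [SFJ26] identify the deviations controlled by gradient methods. Expected variational inequalities [ZAT+25b] give a general framework for linearized equilibrium conditions. For non-concave utilities, all of these guarantees are first order. So is the time-smoothed regret of [HSZ17].

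**$\Phi$-regret minimization.** Learning over deviations and then playing a fixed point is the scheme of [SL07, GGM08]. Playing a random state of a trajectory instead comes from [ZAFS24] and, for non-concave rewards, [CDL+24]. Generating feasibility constraints only when a violation is encountered is the semi-separation idea of [DFF+25, ZAT+25a]. Those two papers and [ADF+26] handle linear and polynomial-dimensional families when utilities are linear or concave. Applied to smooth non-concave games, they incur the linearization error $L\delta^2/2$. The new step here is the construction of nearly stationary distributions for pseudo-distributions over deviations (Lemmas 2, 3 and 5).

**Constrained and nonsmooth optimization.** Checking approximate second-order stationarity under linear constraints is NP-hard [NLR18]. Efficient single-agent methods assume that quadratics can be approximately optimized over the feasible set [MOJ18], or target conditions scaled by a barrier [HLY19, DS24]. The latter are the nearest relatives of our parameter $\lambda$. They rely on monotone progress in one fixed objective, which a game does not provide. For Lipschitz functions, [KPS24] shows that local guarantees on function values are hard to obtain at a single point. Theorem 3 concerns a distribution, and measures each deviation by its average gain.

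**Other tools.** Lifting a learner to means and covariances and adding a bonus in poorly covered directions is a technique from adversarial linear bandits; see, for example, [ZL22]. The smoothing in Section 4.2 is that of [FKM05].
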